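# Exact low frequency dispersions in disordered binary dielectric mixtures (50-50)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interfacial polarization alone is proved to give both the normal and the anomalous low frequency dispersion in a disordered mixture of two non-dispersive phases. For any $p$ and $n$ between $1/2$ and $1$ we construct an isotropic three-dimensional 50-50 mixture of independent cubic cells. Its permittivity is asymptotic to $(i\omega)^{-p}$ below a crossover frequency and to $(i\omega)^{n-1}$ above it, with amplitudes that we determine. When $p=n$, the mixture is a fair-coin colouring of one periodic tiling, and the exponents obtained fill the interior of the range possible for such colourings. We also characterize the responses of all isotropic three-dimensional binary mixtures up to a universal factor, uniformly in frequency and contrast. In particular, exponents $p,n\in(0,1)$ can occur in three dimensions if and only if $p+n\ge1$, whereas isotropic planar mixtures require $p+n=1$.

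## 1. Introduction

A mixture of two phases with different ratios of permittivity to conductivity shows Maxwell-Wagner-Sillars (MWS) polarization. For dilute regular inclusions the relaxation is close to the Debye form. Many heterogeneous materials instead show one power law, or two joined at a crossover. These are the normal and anomalous low frequency dispersions (Jonscher 1983, Dissado and Hill 1984). Tuncer (2004) computed the response of random $16\times16$ square and honeycomb mixtures and found exponents between about 0.5 and 0.6. He proposed that MWS polarization gives the normal dispersion when $\sigma_1\gg\sigma_2$ and $\epsilon_1<\epsilon_2$, and the anomalous one when also $\epsilon_1\ll\epsilon_2$.

Existing theory supports only part of this proposal. Symmetric planar mixtures have the single exponent $1/2$ (Keller 1964, Dykhne 1970), and corner contacts give the same order of conductivity over an interval of concentrations (Kozlov 1989, Berlyand and Golden 1994). Percolation scaling predicts a universal exponent at the threshold (Clerc *et al* 1990), and random networks away from it show power laws in a finite window (Almond *et al* 2013). Adjustable exponents are known from infinitely many length scales, as in fractal electrodes (Liu 1985) and hierarchical laminates. The latter realize every possible planar response (Milton 2002, chapter 18). The characterization of isotropic three-dimensional responses is Problem 3 of Milton (2021).

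In this paper we prove Tuncer's proposal in three dimensions, with two freely prescribed exponents, for a random mixture that has one cell size and is not at a percolation threshold (Theorem 1). We know of no earlier proof of the anomalous dispersion for a mixture of independent cells. We then answer Milton's problem up to a factor of 8 (Theorem 2).

The reduction of a grain contact to a half-space problem follows Batchelor and O'Brien (1977), who treated spheres. Flat contacts between perfect conductors were studied by Li (2020), and variational network approximations by Berlyand and Kolpakov (2001). Theorem 2 uses the laminates of Milton (2002) and the sphere assemblage of Schulgasser (1983).

## 2. Low frequency dispersion

The phases have constant relative permittivities $\epsilon_j$ and conductivities $\sigma_j$, so that $\varepsilon_j(\omega)=\epsilon_j+\sigma_j/(i\omega\epsilon_0)$. We call a mixture isotropic if its effective tensor is scalar. Its quasistatic permittivity is then

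$$\varepsilon(\omega)=\varepsilon_1F(z),\qquad z=\varepsilon_2/\varepsilon_1, \tag{1}$$

where $F$ depends only on the geometry. There is a probability measure $\mu$ on $[0,1]$ such that

$$F(z)=\int\frac{z}{sz+1-s}\,\mu(ds) \tag{2}$$

(Bergman 1978, Golden and Papanicolaou 1983). We call functions of this form *admissible*.

For real $z=\delta>0$, let $a(x)$ equal $1$ in phase 1 and $\delta$ in phase 2. For a random mixture that is stationary and ergodic under integer translations,

$$F(\delta)=\inf\langle a|\nabla u|^2\rangle . \tag{3}$$

Here $\langle\cdot\rangle$ is the expected integral over a unit cube. The infimum is over random $u\in H^1_{\rm loc}$ with stationary, square integrable gradient and $\langle\nabla u\rangle=\mathbf e_1$ (Jikov *et al* 1994).

We say that a mixture has *exponents* $(p,n)$ if there are $A,A'>0$ with

$$F(z)\sim Az^{1-p}\quad(z\to0),\qquad F(z)\sim A'z^{n}\quad(z\to\infty), \tag{4}$$

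uniformly in every closed sector that avoids the negative axis. The symbol $\sim$ means that the ratio tends to 1. By section 4.2, the permittivity then varies as $\omega^{-p}$ at low frequencies and as $\omega^{n-1}$ at high frequencies. The dispersion is anomalous when $p>1-n$.

*It is enough to verify (4) for real $z$.* Indeed, the functions $F(\lambda z)/F(\lambda)$, $\lambda>0$, are admissible, hence locally uniformly bounded off the negative axis. By Vitali's theorem, their convergence for $z>0$ as $\lambda\to0$ or $\infty$ extends to that whole domain, locally uniformly.

Two classical relations restrict the exponents of isotropic mixtures:

$$F(\delta)F(1/\delta)=1\ \text{ in two dimensions},\qquad F(\delta)F(1/\delta)\ge1\ \text{ in three} \tag{5}$$

(Keller 1964, Schulgasser 1976). They give $p+n=1$ and $p+n\ge1$, respectively. Thus the two limiting slopes of an isotropic planar mixture coincide. The change of slope reported by Tuncer (2004) for finite planar cells cannot persist as a difference between them.

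If the cells of a tiling are coloured by independent fair coins, exchanging the phases preserves the law of the mixture. Then $F(z)=zF(1/z)$, so in three dimensions $p=n\ge1/2$.

## 3. Modelling considerations

### 3.1. The mixture

Divide space into unit cubes $Q_v$ centred at $v\in\mathbb Z^3$. On a face use coordinates $y\in[-\frac12,\frac12]^2$, and let $d(y)=\frac12-|y|_\infty$ be the distance to its rim. Define

$$w(y)=\min\{\kappa|y|^b,\ \theta d(y)\},\qquad b>3,\quad\kappa>0,\quad0<\theta\le\tfrac12 .$$

A *cap* with profile $w$ is the part of a cube lying at depth less than $w(y)$ below one of its faces. Its thickness vanishes on the rim and at the centre of the face. Caps on different faces are disjoint. Let $w'$ be a second profile, with parameters $b',\kappa',\theta'$.

The mixture is generated by independent fair coins in two steps.

1. Each cube is assigned phase 1 or phase 2.
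2. Each face of each cube receives, with probability $1/2$, a cap of the opposite phase. The profile is $w$ on cubes of phase 1 and $w'$ on cubes of phase 2.

The integral $\int w$ is continuous in $\theta$ and tends to zero with it. We may therefore choose $\theta,\theta'$ so that $\int w=\int w'$, which makes both volume fractions exactly $1/2$. The law has cubic symmetry, so the mixture is isotropic. If $w=w'$, this is the independent fair colouring of a fixed periodic tiling with one core and six caps per cube.

Put

$$\alpha=\frac1{b-1}\in(0,\tfrac12).$$

The amplitudes will involve two constants, one for a contact and one for a network.

### 3.2. A single contact

Two adjacent cubes of phase 1 with $j\in\{1,2\}$ caps on their common face are separated by a gap of thickness $jw(y)$. On the half-space $t>0$ define

$$\Gamma_b=\inf_V\Big\{\int_{t>0}|\nabla V|^2+\int_{\mathbb R^2}|y|^{-b}V(y,0)^2\,dy\Big\}, \tag{6}$$

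where $1-V$ belongs to $H^1$ and has bounded support.

Truncating $V$ to $[0,1]$ does not increase the energy. Cutting it off in a small ball at the origin increases the energy by at most $o(1)$. After mollification, we may thus restrict (6) to Lipschitz functions with $0\le V\le1$ that vanish near the origin.

Since $b>2$, $\Gamma_b$ is finite. It is also positive. Otherwise the trace inequality $\|1-V(\cdot,0)\|_{L^4}\le C\|\nabla V\|_{L^2}$ would allow both $V$ and $1-V$ to be arbitrarily small in $L^2$ of the unit disc.

Rescaling lengths by $\ell_j=(2\delta/j\kappa)^\alpha$ gives

$$\inf_V\Big\{\frac12\int|\nabla V|^2+\frac{\delta}{j\kappa}\int|y|^{-b}V^2\Big\}=j^{-\alpha}g,\qquad g=\frac{\Gamma_b}2\Big(\frac{2\delta}\kappa\Big)^{\alpha}. \tag{7}$$

Because $\alpha<1/2$, we have $\sqrt\delta=o(g)$ as $\delta\to0$.

### 3.3. The network

A bond $e$ of $\mathbb Z^3$ corresponds to a face. Give it the conductance

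$$c(e)=\begin{cases}0,&\text{at least one of its cubes has phase 2},\\ j^{-\alpha},&\text{both have phase 1 and the face has }j\in\{1,2\}\text{ caps},\\ \infty,&\text{both have phase 1 and the face has no cap}.\end{cases}$$

Let $\mathcal U$ be the class of random potentials $U$ on $\mathbb Z^3$ whose increments $\nabla U(e)$ are stationary and square integrable, with mean vector $\mathbf e_1$. With $\infty\cdot0=0$, set

$$\mathcal E(U)=\mathbb E\sum_e c(e)\,\nabla U(e)^2,\qquad K_\alpha=\inf_{\mathcal U}\mathcal E .$$

Sums over $e$ inside an expectation run over the three positive bonds at the origin. For $M\ge1$, define $\mathcal E_M$ and $K_{\alpha,M}$ in the same way, with $\min(c,M)$ in place of $c$.

We use two percolation results. First, the site threshold of $\mathbb Z^3$ satisfies $q_c<1/2$ (Campanino and Russo 1985), so the cubes of phase 1 have a unique infinite cluster $\mathcal C$. Second, the following holds outside an event whose probability decays faster than every power of $R$ (Drewitz *et al* 2014, section 1, theorem 1.3 and section 2.1; see also Antal and Pisztora 1996):

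**(P)** The box $[-R,R]^3$ meets $\mathcal C$. Any two of its sites that lie in phase 1 clusters of diameter at least $R$ are joined by a phase 1 path of length at most $CR$.

## 4. Results and discussion

**Theorem 1.** *Let $p,n\in(\frac12,1)$, and choose $b=1+1/(1-p)$ and $b'=1+1/(1-n)$. The 50-50 mixture of section 3.1 has exponents $(p,n)$, with*

$$A=\tfrac12\Gamma_b\,K_{1-p}\,(2/\kappa)^{1-p},\qquad A'=\tfrac12\Gamma_{b'}\,K_{1-n}\,(2/\kappa')^{1-n}. \tag{8}$$

*Both amplitudes are finite and positive, and can be prescribed through $\kappa$ and $\kappa'$. In particular, every $p=n\in(\frac12,1)$ is attained by the independent fair colouring of a fixed periodic tiling.*

### 4.1. Dielectric permittivities at real contrast

We prove that $F(\delta)\sim K_\alpha g$ as $\delta\to0$. The network contains both insulating and perfectly conducting bonds, so we first show that truncating the latter is harmless in the limit.

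**Lemma.** *We have $0<K_\alpha<\infty$, and $K_{\alpha,M}\uparrow K_\alpha$ as $M\to\infty$.*

*Proof. Finiteness.* Call the components formed by bonds with $c=\infty$ *rigid clusters*, counting isolated sites as such clusters. A given self-avoiding path of $k$ bonds is rigid with probability at most $8^{-k}$. There are at most $6\cdot5^{k-1}$ such paths from a site, so the diameters of rigid clusters have exponential tails.

Let $\hat x$ be the lexicographically first site in the rigid cluster of $x$. The potential $U_0(x)=\hat x\cdot\mathbf e_1$ belongs to $\mathcal U$ and is constant on rigid clusters. Hence $K_\alpha\le\mathcal E(U_0)<\infty$.

*Positivity.* Define $\pi:\mathbb Z^3\to\mathcal C$ as follows, breaking all ties lexicographically.

- For $x\in\mathcal C$, put $\pi(x)=\hat x$.
- On a finite phase 1 cluster, $\pi$ is the site of $\mathcal C$ nearest to the first site of that cluster.
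- At a phase 2 site, $\pi$ is the nearest site of $\mathcal C$.

For a bond $e=(x,x')$, let $P_e$ be the first shortest path in $\mathcal C$ from $\pi(x)$ to $\pi(x')$. By (P), both $|\pi(x)-x|$ and the length of $P_e$ have moments of all orders.

For any random path $P$ whose length and distance from the origin have all moments, and any stationary bond field $h$, the Minkowski and Hölder inequalities give

$$\Big\|\sum_{f\in P}|h(f)|\Big\|_{3/2}\le\sum_f\mathbb P(f\in P)^{1/6}\,\|h(f)\|_2\le C\|h\|_2 . \tag{9}$$

Let $U\in\mathcal U$. By (9), $U\circ\pi-U$ is stationary and integrable, so the increments of $U\circ\pi$ have mean $\mathbf e_1$. Since $c\ge1/2$ on the bonds of $\mathcal C$, applying (9) to $P_e$ gives

$$\|\nabla(U\circ\pi)\|_{3/2}\le C\,\mathcal E_1(U)^{1/2}. \tag{10}$$

The left side is bounded below by the mean, so $K_{\alpha,1}>0$.

*A limiting potential.* Choose $U_M\in\mathcal U$ with $\mathcal E_M(U_M)\le K_{\alpha,M}+1/M$. By (10), a subsequence of $\nabla(U_M\circ\pi)$ converges weakly in $L^{3/2}$. The limit is a stationary gradient $\nabla W$ of mean $\mathbf e_1$. It vanishes on rigid bonds and on the bonds of finite phase 1 clusters.

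On bonds of $\mathcal C$, the difference $\nabla(U_M\circ\pi)-\nabla U_M$ is a sum of increments along two rigid paths. The $L^2$ norm of $\nabla U_M$ on rigid bonds is $O(M^{-1/2})$, so this difference tends to zero by (9). Lower semicontinuity yields

$$\mathcal E(W)\le\lim_M K_{\alpha,M}.$$

*Return to $\mathcal U$.* The increments of $W$ may fail to be square integrable where $c=0$. Put $Z=W-U_0$. It is constant on rigid clusters, and its increments are integrable with mean zero. The mean ergodic theorem along the three axes gives $\mathbb E|Z(x)-Z(0)|=o(|x|)$.

Partition space into boxes of integer side $L$, with an independent uniform integer shift. Let $o(x)$ be the first corner of the box containing $x$. For small $\lambda>0$ put

$$\phi(x)=\min\Big\{1,\frac{\operatorname{dist}(x,\text{walls})}{\lambda L}\Big\},\qquad f(x)=\phi(\hat x)\,\big[Z(x)-Z(o(\hat x))\big]_{\lambda L},$$

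where $[\cdot]_{\lambda L}$ denotes truncation to $[-\lambda L,\lambda L]$. The function $f$ is bounded, stationary and constant on rigid clusters. Whether or not $\hat x$ and $\hat x'$ lie in the same box,

$$|\nabla f(e)|\le|\nabla Z(e)|+|\hat x-\hat x'| .$$

The right side is square integrable on $\{c>0\}$. Moreover, $\nabla f(e)=\nabla Z(e)$ unless a wall is close or the truncation acts. That event has probability at most $C\lambda+o(1)$ as $L\to\infty$.

Therefore $\mathcal E(U_0+f)\to\mathcal E(W)$ as $L\to\infty$ and then $\lambda\to0$. Averaging $U_0+f$ over the shifts gives an element of $\mathcal U$ without increasing the energy. Thus $K_\alpha\le\lim_M K_{\alpha,M}$, and the reverse inequality is immediate. ∎

**Upper bound.** Fix $U\in\mathcal U$ with $\mathcal E(U)<\infty$. Fix also a Lipschitz function $V$ as in section 3.2, whose energy in (6) is at most $(1+\lambda)\Gamma_b$.

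For a bond $e=(v,v')$, let $t$ be the signed distance from its face, positive towards $v'$. The double pyramids $B_e=\{|t|<d(y)\}$ tile space. The function $\rho$ that equals $d(y)$ in each of them is Lipschitz and vanishes exactly on the edges of the cubes. Put $\eta=(2\rho)^{\sqrt\delta}$. Direct integration gives

$$\delta\int_{B_e}\frac{\eta^2}{\rho^2}\le4\sqrt\delta,\qquad\int_{B_e}|\nabla\eta|^2\le C\sqrt\delta,\qquad\int_{B_e}(1-\eta)^2\le C\delta, \tag{11}$$

where the last bound uses $1-\eta\le\sqrt\delta\,|\log2\rho|$.

On $B_e$ define $\tilde U=U(v)+\nabla U(e)\,\Theta_e$. Here $0\le\Theta_e\le1$, with $\Theta_e=0$ on $t=-d$ and $\Theta_e=1$ on $t=d$. These boundary values make $\tilde U$ continuous away from the cube edges. There are three cases.

(a) If $c(e)=\infty$, then $\nabla U(e)=0$ and $\tilde U$ is constant on $B_e$.

(b) If $c(e)=0$, at least one of the layers $-d<t<-d/2$ and $d/2<t<d$ lies wholly in phase 2. Let $\Theta_e$ rise linearly in $t$ across the first such layer and be constant on either side. Then $|\nabla\Theta_e|\le C/\rho$, and (11) gives $\int a\eta^2|\nabla\Theta_e|^2=O(\sqrt\delta)$.

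(c) Otherwise there is a gap $t_-(y)<t<t_+(y)$ of thickness $jw$. With $V_j(x)=V(x/\ell_j)$, put

$$\Theta_e=\tfrac12+\tfrac12V_j(y,t-t_+)\quad(t\ge t_+),\qquad\Theta_e=\tfrac12-\tfrac12V_j(y,t_--t)\quad(t\le t_-),$$

and interpolate linearly in $t$ across the gap. For small $\delta$ the boundary values are as required.

We estimate the energy in case (c). In phase 1, $\nabla\Theta_e$ is supported within distance $O(\ell_j)$ of the face centre, where $|\nabla t_\pm|=o(1)$. The energy there is $(\frac12+o(1))\int|\nabla V_j|^2$.

Choose $r_0>0$ such that $w=\kappa|y|^b$ for $|y|<r_0$. In that part of the gap, the normal derivative contributes at most $(\delta/j\kappa)\int|y|^{-b}V_j^2$. The tangential derivatives contribute at most

$$C\delta\int_{|y|<r_0}\big(|\nabla w|^2/w+w|\nabla_yV_j|^2\big)\,dy=O(\delta).$$

In the rest of the gap $|\nabla\Theta_e|\le C/\rho$, so (11) applies. By (7),

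$$\int_{B_e}a\eta^2|\nabla\Theta_e|^2\le(1+\lambda+o(1))\,g\,c(e). \tag{12}$$

Let $\bar u$ be the trilinear interpolation of $U$, and set $u=\bar u+\eta(\tilde U-\bar u)$. Then

$$\nabla u=\eta\nabla\tilde U+(1-\eta)\nabla\bar u+(\tilde U-\bar u)\nabla\eta .$$

On $B_e$, both $|\nabla\bar u|$ and $|\tilde U-\bar u|$ are bounded by a constant times the sum of finitely many nearby $|\nabla U|$. By (11), the last two terms have mean square $O(\sqrt\delta)$.

The function $u$ is locally bounded, is locally Lipschitz off a set of lines, and has a square integrable gradient. Hence $u\in H^1_{\rm loc}$. Since $u-\bar u$ is stationary and square integrable, $\langle\nabla u\rangle=\mathbf e_1$. Now (3), (12) and $\sqrt\delta=o(g)$ give $\limsup F/g\le(1+\lambda)\mathcal E(U)$. Therefore

$$\limsup_{\delta\to0}F(\delta)/g\le K_\alpha . \tag{13}$$

**Lower bound.** Let $u$ be any competitor in (3), and put $I_v=\int_{Q_v}a|\nabla u|^2$. Let $m(v)$ be the mean of $u$ over the cube of side $1/4$ centred at $v$. Then $m\in\mathcal U$. Indeed, its increments are square integrable by Poincaré's inequality, and $\mathbb E[u(x)-m(0)]-x_1$ is periodic. Write $\Delta=\nabla m(e)$ and $J_e=I_v+I_{v'}$.

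If $c(e)=\infty$, the straight bar joining the two central cubes lies in phase 1, so

$$\Delta^2\le CJ_e . \tag{14}$$

Suppose next that $c(e)=j^{-\alpha}$. The Lipschitz domain $S=\{|y|_\infty<\frac18,\ t_+(y)<t<\frac58\}$ lies in phase 1 and contains the central cube of $v'$. Poincaré's inequality, extension to $\mathbb R^3$ and Hardy's inequality give

$$\int_S\frac{(u-m(v'))^2}{|y|^2+t^2}\le CI_{v'} . \tag{15}$$

The same holds on the other side of the face.

Fix a small $r<r_0$. On the half-ball of radius $r$ define $u_\pm(y,t)=u(y,t_\pm(y)\pm t)$. These changes of variable preserve volume and distort gradients by a factor $1+O(r)$. Let $\zeta$ equal 1 inside radius $r^2$, equal 0 outside radius $r$, and be linear in $\log|x|$ in between. Thus $|\nabla\zeta|\le1/(|x|\,|\log r|)$. On the half-space put

$$X=\Delta+\zeta\big[(u_+-m(v'))-(u_--m(v))\big].$$

Then $X=\Delta$ far from the origin, and $X=u_+-u_-$ inside radius $r^2$.

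Let $I_e$ be the energy of $u$ in the two sheared half-balls and in the gap over $|y|<r^2$. The regions belonging to different bonds are disjoint, and $I_e\le J_e$. We use (15), the inequality $\frac12|\nabla(u_+-u_-)|^2\le|\nabla u_+|^2+|\nabla u_-|^2$, and the Cauchy-Schwarz inequality across the gap. They give

$$\frac12\int|\nabla X|^2+\frac\delta{j\kappa}\int_{|y|<r^2}|y|^{-b}X^2\le I_e+\frac{CJ_e}{|\log r|}. \tag{16}$$

For $\Delta\ne0$, truncate $X/\Delta$ to $[0,1]$ and insert it in (7). The omitted integral over $|y|\ge r^2$ contributes at most $C_r\delta$. The left side of (16) is therefore at least $(j^{-\alpha}g-C_r\delta)\Delta^2$.

Add these inequalities and (14), the latter multiplied by $Mg$, and take expectations. By stationarity,

$$(1-o(1))\,g\,K_{\alpha,M}\le\Big(1+\frac C{|\log r|}+CMg\Big)\langle a|\nabla u|^2\rangle,$$

with errors independent of $u$. Minimize over $u$, and let $\delta\to0$, then $r\to0$, then $M\to\infty$. The Lemma gives $\liminf F/g\ge K_\alpha$. With (13), this proves $F(\delta)\sim K_\alpha g$.

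### 4.2. Frequency dependent dielectric properties

Exchanging the phases gives the same model with $w$ and $w'$ exchanged. If $\tilde F$ is its response, then $F(z)=z\tilde F(1/z)$. Section 4.1, applied to both $F$ and $\tilde F$, proves (4) and (8) on the positive axis. Section 2 extends them to complex $z$. This completes the proof of Theorem 1. ∎

To express the result in frequency, let $\tau=\epsilon_0\epsilon_2/\sigma_1$. Then

$$z=\frac{\sigma_2/\sigma_1+i\omega\tau}{1+i\omega\tau\,\epsilon_1/\epsilon_2},\qquad\varepsilon=\varepsilon_2\,\frac{F(z)}z .$$

For $\sigma_2\le\sigma_1$ and $\epsilon_1\le\epsilon_2$, Theorem 1 gives

$$\varepsilon(\omega)\sim\begin{cases}A\,\epsilon_2\,(i\omega\tau)^{-p},&\sigma_2/\sigma_1\ll\omega\tau\ll1,\\[2pt] A'\epsilon_2\,(i\omega\tau)^{n-1},&1\ll\omega\tau\ll\epsilon_2/\epsilon_1 .\end{cases} \tag{17}$$

The relative errors tend to zero as the indicated ratios diverge.

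The first window exists when $\sigma_1\gg\sigma_2$, and on its own it is the normal dispersion. The second opens when $\epsilon_1\ll\epsilon_2$, and the two together form the anomalous dispersion. *These are precisely the conditions proposed by Tuncer (2004).* The loss tangent changes from $\tan(\pi p/2)>1$ to $\tan(\pi(1-n)/2)<1$, so the real and imaginary parts cross between the windows.

No critical concentration is involved. Suppose cubes receive phase 1 with probability $q$. The proof needs only that both phases percolate and that $5q/4$ and $5(1-q)/4$ are less than 1. Since $q_c\ge1/5$, the same exponents hold throughout $q_c<q<1-q_c$, with network constants depending on $q$.

### 4.3. Dielectric response of general mixtures

We now ask which spectra could be caused by MWS polarization in *some* isotropic geometry. Here we allow hierarchical mixtures, meaning limits of mixtures with separated length scales (Milton 2002).

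**Theorem 2.** *Let $Y$ be admissible. If $Y$ is the response of an isotropic three-dimensional mixture, then $Y(\delta)Y(1/\delta)\ge1$ for all $\delta>0$. Conversely, if this inequality holds, there is an isotropic hierarchical 50-50 mixture with*

$$\tfrac18\le F(\delta)/Y(\delta)\le8\quad(\delta>0),\qquad\tfrac1{16}\le|F(z)/Y(z)|\le16\quad(\operatorname{Re}z\ge0,\ z\ne0).$$

*For $p,n\in(0,1)$, an isotropic three-dimensional 50-50 mixture with exponents $(p,n)$ exists if and only if $p+n\ge1$.*

*Proof.* Both necessity statements follow from (5).

Admissible functions are the complete Bernstein functions with value 1 at 1. Equivalently, they are the functions

$$Y(z)=\exp\int_0^\infty\Big(\frac1{1+t}-\frac1{z+t}\Big)\xi(t)\,dt,\qquad0\le\xi\le1 \tag{18}$$

(Schilling *et al* 2012, theorem 6.10). Substituting $1/t$ for $t$ shows that $Y^\dagger(z)=1/Y(1/z)$ has density $\xi(1/t)$. The hypothesis says that $Y^\dagger\le Y$ on the positive axis.

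Define $\xi_1(t)=\xi(t)$ for $t<1/3$ and $\xi_1(t)=\xi(1/t)$ for $t>3$. On $[1/3,3]$ let $\xi_1$ be a constant in $[0,1]$, chosen so that $\int\xi_1(t)(1+t)^{-2}dt=1/2$. This is possible because that interval carries exactly half of the weight $(1+t)^{-2}dt$. The corresponding admissible function $H_1$ satisfies $H_1^\dagger=H_1$ and $H_1'(1)=1/2$. For $0<\delta\le1$,

$$\Big|\log\frac{H_1(\delta)}{Y(\delta)}\Big|\le\int_{1/3}^\infty\Big(\frac1{\delta+t}-\frac1{1+t}\Big)dt\le\log4 . \tag{19}$$

By dominated convergence, $H_1/Y$ has a positive limit at zero.

Construct $H_2$ in the same way from $Y^\dagger$. On $(0,1]$, the pair $(H_1,H_2)$ is within a factor 4 of $(Y,Y^\dagger)$. Applying $\dagger$ shows that on $[1,\infty)$ it is within a factor 4 of $(Y^\dagger,Y)$. Hence $T=(H_1+H_2)/2$ satisfies

$$Y/8\le T\le4Y\quad\text{on }(0,\infty). \tag{20}$$

Write $H_k$ in the form (2), with measure $\mu_k$. For each $s$, laminate the phases normal to $x_1$, with fraction $s$ of phase 1. Stack these laminates normal to $x_2$ with weights $\mu_k$. Lamination takes the harmonic mean in the normal direction and arithmetic means in the others. The phase 2 fraction is $\int(1-s)\,d\mu_k=H_k'(1)=1/2$, and the tensor is

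$$\operatorname{diag}(H_k,H_k^\dagger,N)=\operatorname{diag}(H_k,H_k,N),\qquad N=(1+z)/2 .$$

Stacking the two materials in equal parts normal to $x_3$ gives $\operatorname{diag}(T,T,N)$. Also $T\le N$ on the positive axis, since a harmonic mean does not exceed the arithmetic mean.

Fill space with spheres of this material, with its third axis radial (Schulgasser 1983). In a sphere the potential is proportional to $r^\nu\cos\vartheta$, where $\nu(\nu+1)=2T/N$. The sphere leaves a uniform field undisturbed in a medium of conductivity $N\nu$. The assemblage is therefore isotropic, with

$$F=N\nu=\frac{4T}{1+\sqrt{1+8T/N}} . \tag{21}$$

Thus $T\le F\le2T$, and (20) gives the factor 8.

For $\operatorname{Re}z\ge0$, the values of the integrand in (2) lie in one quadrant. Their moduli are between $1$ and $\sqrt2$ times their values at $|z|$. Every admissible $G$ therefore satisfies $2^{-1/2}\le|G(z)|/G(|z|)\le2^{1/2}$, which gives the factor 16.

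Finally, let $p+n\ge1$ and take $Y=(z^{1-p}+z^n)/2$. It is admissible, and $Y(\delta)Y(1/\delta)\ge1$ by the Cauchy-Schwarz inequality. The ratios $H_1/Y$ and $H_2/Y^\dagger$ have positive limits at zero, and $H_1/Y^\dagger$ and $H_2/Y$ have positive limits at infinity. So $T$ is asymptotic to positive multiples of $\delta^{1-p}$ and $\delta^n$ at the two ends. Since $T/N\to0$ at both ends, (21) gives $F\sim2T$, and (4) follows. ∎

For filled polymers and saturated porous solids, Theorem 2 gives a test. If limiting exponents in the sense of (17) satisfy $p+n<1$, no isotropic mixture of two non-dispersive phases can explain them. If $p+n\ge1$, the exponents alone cannot distinguish MWS polarization from an intrinsic mechanism such as hopping.

## 5. Conclusions

A 50-50 mixture of independent cells can have exact normal and anomalous low frequency dispersions, with any two exponents $p,n\in(\frac12,1)$. The exponents are set by the flatness of the point contacts between grains, while the disorder enters the amplitudes through a percolation network. Three dimensions are essential, since the limiting slopes of an isotropic planar mixture must agree.

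For general isotropic three-dimensional mixtures, the representation (2) and Schulgasser's inequality are the only constraints on the response up to a universal factor. The attainable exponents in $(0,1)^2$ are exactly those with $p+n\ge1$.

Some limits should be noted. Exponents outside $(\frac12,1)^2$ are realized here only by hierarchical mixtures. The constants $\Gamma_b$ and $K_\alpha$ are given variationally, and no rate of convergence is obtained in (17). The factor in Theorem 2 cannot be reduced to 1, because a stronger phase-interchange inequality is known (Avellaneda *et al* 1988, Nesi 1991). The exact form of Milton's problem is not settled here.
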